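\documentclass{llncs}

\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{claimx}{Claim}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\lcr}{\mathrm{cr}_{\mathrm L}}
\newcommand{\scr}{\mathrm{cr}_{\mathrm S}}
\newcommand{\ccr}{\mathrm{cr}_{\mathrm C}}

\title{The Complexity of Crossing Minimization in\\ Level, Strip, and Clustered Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study crossing minimization for graphs whose vertices are assigned to {\em levels}, to {\em strips}, or to {\em clusters}. In all three models, the existence of a crossing-free drawing can be tested in polynomial time. We show that this tractability does not extend to drawings with few crossings. In each model, the minimum number of crossings is NP-hard to approximate within $n^{1-\varepsilon}$ and is W[1]-hard to compute when taken as the parameter. This holds for graphs of maximum degree $3$, and three clusters suffice. For levels, where the problem is the crossing minimization step of the Sugiyama method, we give a matching $O(n\sqrt{\log n})$-approximation. We also give an $O(\log^{3/2}n)$-approximation for arbitrary graphs on two levels.
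\end{abstract}

\section{Introduction} \label{se:introduction}

Constrained planarity tests decide whether a graph can be drawn without crossings when its vertices have to stay in prescribed places. Angelini, Da Lozzo, Di Battista, and Frati~\cite{addf} introduced one such problem, {\em strip planarity}, solved it for embedded graphs, and related it to {\em level planarity} and {\em clustered planarity}. All three problems are now known to be polynomial-time solvable without a prescribed embedding~\cite{aft,bfr,ft-atomic,jl}.

Most inputs fail these tests, and then one wants a drawing with few crossings. For unconstrained drawings, much of the tractability of planarity survives. A drawing with at most $k$ crossings can be found in time $f(k)\cdot n^{O(1)}$~\cite{grohe}, and the crossing number of a bounded-degree graph can be approximated within $n^{o(1)}$~\cite{ct}. In this paper we ask whether the same is true under constraints. We first review what is known in each model.

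{\bf Crossings in level drawings.} Ordering the vertices on each level so as to minimize the crossings is the central step of the method of Sugiyama et al.~\cite{stt} for drawing hierarchies. The problem is NP-hard on two levels~\cite{gj}. If there are two levels and the order of one of them is given, then a constant-factor approximation exists~\cite{ew}. If both orders are free, then Shahrokhi et al.~\cite{sssv} achieve factor $O(\log n)$ under assumptions on the degrees and on the density of the graph. We know of no polylogarithmic guarantee for all two-level graphs, and of no polynomial lower bound on the approximation factor for any number of levels. Dujmovi\'c et al.~\cite{dujmovic} proved that the problem is fixed-parameter tractable in the number of crossings {\em plus} the number of levels. Fomin et al.~\cite{fomin} studied the dependence on the former when the latter is fixed. These results leave open the complexity in terms of the number of crossings alone.

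{\bf Crossings in strip drawings.} Here each vertex may move vertically within a horizontal strip, and the edges are $y$-monotone. Strip planarity is the case of recognizing weak embeddings~\cite{aft} in which the host graph is a path. Fulek and T\'oth~\cite{ft-perturbed} showed that the crossing minimization version of the weak embedding problem is NP-hard.

{\bf Crossings in clustered drawings.} Here the clusters lie in disjoint regions, and an edge may cross other edges but may not traverse a region. Angelini et al.~\cite{relaxing} studied these drawings and proved that minimizing their crossings is NP-hard.

We prove the following results, where $n$ is the number of vertices.

\begin{itemize}
\item In all three models, approximating the minimum number of crossings within $n^{1-\varepsilon}$ is NP-hard, and deciding whether $k$ crossings suffice is W[1]-hard with parameter $k$. Combining approximation and parameterization does not help. The graphs have maximum degree $3$, and the clustered graphs have three clusters (Theorem~\ref{th:hard}).
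\item For proper level graphs, factor $O(n\sqrt{\log n})$ is achievable (Theorem~\ref{th:general}). Under the Exponential Time Hypothesis (ETH), factor $n/\log^C n$ is not, for some constant $C$. Hence, the approximability of the problem is determined up to polylogarithmic factors.
\item For all graphs on two levels, factor $O(\log^{3/2}n)$ is achievable. The same holds on any number of levels if each vertex outside the first and the last level has as many lower as upper neighbors (Theorem~\ref{th:two}).
\end{itemize}

The hardness rests on one observation: two monotone curves cannot cross at a height at which a third, uncrossable curve lies between them. By attaching uncrossable curves of suitable lengths to a path, we let the height of one crossing restrict the height of another one in an arbitrary way. The algorithms start from the parity formulation of level planarity of Randerath et al.~\cite{randerath}, which puts a tournament instead of an order on each level. On two levels, we turn the tournaments into orders by running QuickSort on the {\em edges}.

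Section~\ref{se:preliminaries} contains the definitions and the known results that we use. The lower bounds are in Section~\ref{se:hardness} and the algorithms are in Section~\ref{se:algorithms}. Section~\ref{se:conclusions} lists the cases that remain open.

\section{Preliminaries} \label{se:preliminaries}

Graphs are simple. In a {\em drawing}, edges are simple arcs that pass through no vertex, and every interior point shared by edges is a proper crossing of exactly two of them.

A {\em level graph} is a graph $G$ with a function $\gamma:V(G)\rightarrow\{1,\dots,h\}$ that takes different values at the two ends of each edge. The lower end of an edge is its {\em tail} and the upper end is its {\em head}. The graph is {\em proper} if each edge joins consecutive levels. A path is {\em monotone} if $\gamma$ increases along it. We denote by $E_t$ the set of edges with tail on a level $\leq t$ and head on a level $>t$. An edge {\em passes} level $t$ if it belongs to both $E_{t-1}$ and $E_t$.

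In a {\em strip drawing} of $G$, the edges are $y$-monotone and $\gamma(u)<\gamma(v)$ implies $y(u)<y(v)$. A {\em level drawing} is a strip drawing with $y(v)=\gamma(v)$ for each vertex $v$. We denote by $\scr(G)$ and $\lcr(G)$ the minimum number of crossings in a strip drawing and in a level drawing of $G$, respectively. Thus $\scr(G)\leq\lcr(G)$. If $G$ is proper, then $\lcr(G)$ is the minimum, over all orders of the levels, of the number of pairs of independent edges of the same set $E_t$ whose tails and heads are in opposite orders.

Suppose that $V(G)$ is partitioned into {\em clusters}. A {\em clustered drawing} of $G$ comes with pairwise disjoint closed disks, one per cluster, each containing its cluster in its interior. An edge may meet the boundary of each disk at most once, and only by crossing it. We denote by $\ccr(G)$ the minimum number of crossings between edges in a clustered drawing.

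We reduce from the problem {\em Grid Tiling with $\leq$} of Marx and Sidiropoulos~\cite{ms}. A {\em tiling instance} consists of integers $q$ and $N$ and of sets $S_{i,j}\subseteq\{1,\dots,N\}^2$, for $1\leq i,j\leq q$. A {\em solution} selects pairs $(x_{i,j},y_{i,j})\in S_{i,j}$ such that
\[
x_{i,j}\leq x_{i,j+1}\quad (j<q) \qquad\mbox{and}\qquad y_{i,j}\leq y_{i+1,j}\quad (i<q).
\]
There is a polynomial-time reduction that maps an instance of {\sc Clique} with clique size $\kappa$ to an equivalent tiling instance with $q=O(\kappa)$ and with $N$ polynomial in the size of the graph; see the proofs of Theorems 14.28 and 14.30 in~\cite{book}. Hence, the problem is NP-hard and W[1]-hard with parameter $q$, and under ETH it cannot be solved in time $f(q)\cdot N^{o(q)}$ for any computable $f$.

The reduction goes through a level graph that is not proper and whose edges may only cross next to their ends. The next two definitions give a strong and a weak form of this restriction.

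\begin{definition}
A level drawing is {\em tame} if every crossing lies strictly between two consecutive levels $t$ and $t+1$ and involves two edges whose tails are on level $t$.
\end{definition}

\begin{definition} \label{de:sweep}
A {\em sweep} of a level graph with $T$ levels consists of a linear order $\prec_t$ of $E_t$, for each $1\leq t<T$, with the following property. Let $g$ be an edge that passes level $t$. Let $e\in E_{t-1}$ and $f\in E_t$ be different from $g$, and suppose that $e=f$ or that the head of $e$ is the tail of $f$. Then $g\prec_{t-1}e$ if and only if $g\prec_t f$.
\end{definition}

\section{How To Force Crossings} \label{se:hardness}

We turn a tiling instance into a level graph $B$, the {\em skeleton}, and then thicken the edges of $B$.

\subsection{From a Tiling Instance to a Skeleton}

\begin{lemma} \label{le:skeleton}
Given a tiling instance, one can construct in polynomial time a connected level graph $B$ of maximum degree $3$, with $O(q^2N^2)$ edges and $T=O(q^2N^2)$ levels, such that:
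\begin{enumerate}
\item[(i)] if the instance has a solution, then $B$ has a tame drawing with at most $4q^2$ crossings; and
\item[(ii)] if $B$ has a sweep, then the instance has a solution.
\end{enumerate}
\end{lemma}

The skeleton is the union of the following monotone paths.

\begin{itemize}
\item The {\em walls} $w_0,\dots,w_{3q+1}$ are disjoint and run from level $1$ to level $T$. For $1\leq j\leq q$, we write $L_j=w_{3j-2}$, $C_j=w_{3j-1}$, and $R_j=w_{3j}$.
\item For $0\leq r\leq 3q$, a {\em tie} is an edge from $w_r$ to $w_{r+1}$.
\item For $1\leq i\leq q$, the {\em runner} $M_i$ starts on $w_0$ and ends on $w_{3q+1}$.
\item For $1\leq i<q$ and $1\leq j\leq q$, the {\em probe} $P_{i,j}$ starts on $R_j$ and ends on $L_j$.
\item For each $(x,y)\in S_{i,j}$, there is an {\em up-finger} $U_{i,j}^{x,y}$ if $i<q$, and a {\em down-finger} $D_{i,j}^{x,y}$ if $i>1$. Each finger is a single edge. The tail of an up-finger and the head of a down-finger lie on $M_i$. The other end of a finger is a vertex of degree $1$, called its {\em tip}.
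\end{itemize}

These paths share no vertices other than the ones just mentioned. Levels $1$ and $T$ contain one vertex of each wall. Every other level either contains a single vertex or is a {\em gate}. A gate $[X,Y]$ contains exactly two vertices, both of degree $2$: one on a runner or probe $X$, and one on a wall $Y$.

We now list the levels from bottom to top. This determines $B$, as the edges of each path join its consecutive vertices. After level $1$ come the tail and the head of each tie, for $r=0,\dots,3q$ in turn. Then come row $1$, buffer $1$, row $2$, \dots, buffer $q-1$, row $q$, and level $T$.

{\em Row $i$} begins with the first vertex of $M_i$ and ends with its last vertex. In between, it has a {\em slot} for each triple $(x,j,y)$ with $(x,y)\in S_{i,j}$. The slots are in lexicographic order of their triples. Slot $(x,j,y)$ consists of five levels:
\[
[M_i,L_j],\quad \mbox{head of } D_{i,j}^{x,y},\quad [M_i,C_j],\quad \mbox{tail of } U_{i,j}^{x,y},\quad [M_i,R_j].
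\]
If one of the two fingers does not exist, then its level contains a degree-$2$ vertex of $M_i$.

{\em Buffer $i$} has one part for each $j=1,\dots,q$. Part $j$ begins with the first vertex of $P_{i,j}$ and ends with its last vertex. In between it contains, for $z=1,\dots,N$ in turn:
\begin{enumerate}
\item the tips of all the fingers $U_{i,j}^{x,z}$, one per level;
\item a gate $[P_{i,j},C_j]$, which we call {\em gate number $z$} of $P_{i,j}$; and
\item the tips of all the fingers $D_{i+1,j}^{x,z}$, one per level.
\end{enumerate}

Informally, runner $M_i$ selects a pair of $S_{i,j}$ by choosing the slot in which it crosses $C_j$. The two fingers of that slot are then trapped next to $C_j$, and a probe has to cross $C_j$ above the trapped up-finger of one row and below the trapped down-finger of the next.

\begin{claimx} \label{cl:complete}
If the tiling instance has a solution, then $B$ has a tame drawing with at most $4q^2$ crossings.
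\end{claimx}
\begin{proof}
Call slot $(x_{i,j},j,y_{i,j})$ of row $i$, together with its fingers, {\em selected}. Since $x_{i,j}\leq x_{i,j+1}$, the selected slots of a row appear in order of increasing $j$.

Draw $w_r$ on the vertical line with abscissa $r$, and draw the ties as segments. Draw $M_i$ as a curve whose abscissa strictly increases with the height, from $0$ to $3q+1$. Let it cross $L_j$, $C_j$, and $R_j$ immediately above the first, second, and third gate, respectively, of the $j$-th selected slot. Draw the fingers as vertical segments. By perturbing the runners, we may assume that no two fingers have the same abscissa.

No finger crosses a wall, a tie, or another finger. A finger attached to $M_i$ meets $M_i$ only at its end, and it reaches no row other than row $i$. Hence, no finger crosses a runner. The $j$-th selected down-finger of a row lies between $L_j$ and $C_j$, and the $j$-th selected up-finger lies between $C_j$ and $R_j$. Every finger that is not selected has its abscissa in $(3j,3j+1)$, for some $0\leq j\leq q$.

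It remains to draw the probes. At the heights of buffer $i$, the only fingers between $L_j$ and $R_j$ are the $j$-th selected up-finger of row $i$ and the $j$-th selected down-finger of row $i+1$. The former ends below gate number $y_{i,j}$ of $P_{i,j}$. The latter starts above this gate, since $y_{i,j}\leq y_{i+1,j}$. Let $P_{i,j}$ run along the left side of $R_j$ up to this gate. Before the next level, let it cross $C_j$ and reach the right side of $L_j$, which it then follows to its last vertex.

The drawing is tame and has $3q^2+q(q-1)$ crossings.
\end{proof}

\begin{claimx} \label{cl:sound}
If $B$ has a sweep, then the tiling instance has a solution.
\end{claimx}
\begin{proof}
Consider two vertex-disjoint monotone paths $X$ and $Y$ that both have an edge in $E_t$. We say that $X$ is {\em left of $Y$ at time $t$} if the edge of $X$ precedes the one of $Y$ in $\prec_t$. If one of the two paths has no vertex on level $t$, then Definition~\ref{de:sweep} applies to its edge. This gives the following.
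\begin{itemize}
\item[$(*)$] The order of $X$ and $Y$ can change from time $t-1$ to time $t$ only if level $t$ is a gate with one vertex on $X$ and the other one on $Y$.
\end{itemize}

{\em Walls.} Each gate has only one vertex on a wall, so the order of the walls never changes. Consider the path that follows $w_r$, the tie from $w_r$ to $w_{r+1}$, and then $w_{r+1}$. All its vertices lie on walls, so by $(*)$ it never changes its order with a third wall. Hence, no wall lies between $w_r$ and $w_{r+1}$. After possibly reversing all the orders, the walls appear as $w_0,\dots,w_{3q+1}$ from left to right.

{\em Runners.} Extend $M_i$ downward along $w_0$ and upward along $w_{3q+1}$. The extended runner is left of $C_j$ at time $1$ and right of $C_j$ at time $T-1$. Let $t_{i,j}$ be the first time at which it is right of $C_j$. By $(*)$, level $t_{i,j}$ is the middle gate of a slot $(x,j,y)$ of row $i$. Define $(x_{i,j},y_{i,j})=(x,y)\in S_{i,j}$. At time $t_{i,j+1}$ the runner is right of $C_{j+1}$, hence it is right of $C_j$. Thus $t_{i,j}\leq t_{i,j+1}$, and the order of the slots gives $x_{i,j}\leq x_{i,j+1}$.

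{\em Fingers.} Let $t=t_{i,j}$. At time $t-1$, the runner $M_i$ is left of $C_j$ and hence of $R_j$. At time $t$, it is right of $C_j$ and hence of $L_j$. By $(*)$, its order with $L_j$ and with $R_j$ does not change on level $t$. So $M_i$ is between $L_j$ and $C_j$ at time $t-1$, and between $C_j$ and $R_j$ at time $t$.

If $i<q$, let $U_{i,j}$ be the path formed by the edge of $M_i$ in $E_t$ and by the up-finger of the slot. If $i>1$, let $D_{i,j}$ be the path formed by the down-finger of the slot and by the edge of $M_i$ in $E_{t-1}$. The only internal vertex of either path is alone on its level. By $(*)$, neither path ever changes its order with a monotone path disjoint from it. In particular, $U_{i,j}$ is always between $C_j$ and $R_j$, and $D_{i,j}$ is always between $L_j$ and $C_j$.

{\em Probes.} Let $i<q$, and let $P$ be the probe $P_{i,j}$ extended downward along $R_j$ and upward along $L_j$. Then $P$ is right of $C_j$ at time $1$ and left of $C_j$ at time $T-1$. Choose $\tau$ so that $P$ is right of $C_j$ at time $\tau-1$ and left of $C_j$ at time $\tau$. By $(*)$, level $\tau$ is a gate of $P_{i,j}$, say number $z$.

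Suppose that $z<y_{i,j}$. Then $U_{i,j}$ ends above level $\tau$. In row $i$, the path $P$ coincides with $R_j$, so it is right of $U_{i,j}$. Therefore, at time $\tau$ it is still right of $U_{i,j}$, and hence of $C_j$, a contradiction.

Suppose that $z>y_{i+1,j}$. Then $D_{i+1,j}$ starts below level $\tau$. In row $i+1$, the path $P$ coincides with $L_j$, so it is left of $D_{i+1,j}$. Therefore, at time $\tau-1$ it is already left of $D_{i+1,j}$, and hence of $C_j$, a contradiction.

Thus $y_{i,j}\leq z\leq y_{i+1,j}$, and the pairs $(x_{i,j},y_{i,j})$ form a solution.
\end{proof}

The bounds on the size and on the degree of $B$, as well as its connectivity, are immediate from the construction. Hence, Claims~\ref{cl:complete} and~\ref{cl:sound} prove Lemma~\ref{le:skeleton}.

\subsection{From a Skeleton to a Proper Level Graph}

Replacing an edge by many parallel paths is a standard way to make it expensive to cross. Here we need the bundle to be thin only near the ends of the edge, and we need the degree to remain bounded.

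\begin{lemma} \label{le:thicken}
Let $B$ be the skeleton and let $d\geq 1$ be an integer. In time polynomial in $|E(B)|$ and $2^d$, one can construct a connected proper level graph $G$ of maximum degree $3$ and a partition of $V(G)$ into three clusters with the following properties. The graph $G$ has $O(Td)$ levels, and it has at least $2^d$ and at most $O(|E(B)|\cdot T d\,2^d)$ vertices. Moreover:
\begin{enumerate}
\item[(i)] if $B$ has a tame drawing with $k$ crossings, then $\lcr(G)\leq k$ and $\ccr(G)\leq k$; and
\item[(ii)] if $\scr(G)<2^d$ or $\ccr(G)<2^d$, then $B$ has a sweep.
\end{enumerate}
\end{lemma}

Let $H=2d+3$. Place each vertex of level $t$ of $B$ on level $tH$ of $G$. The levels from $tH-d-1$ to $tH+d+1$ form {\em window $t$}. Replace each edge $(u,v)$ of $B$, from a level $s$ to a level $t>s$, by a {\em spindle}, which has three parts.
\begin{itemize}
\item An edge joins $u$ to the root of a complete binary tree of depth $d$ that grows upward. Its $2^d$ leaves lie on the top level of window $s$.
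\item An edge joins $v$ to the root of a complete binary tree of depth $d$ that grows downward. Its $2^d$ leaves lie on the bottom level of window $t$.
\item Disjoint monotone paths, with a vertex on every level in between, match the leaves of the two trees in left-to-right order. The edges of these paths are called {\em private}.
\end{itemize}
A spindle has $2^d$ monotone paths from $u$ to $v$, which we call {\em routes}, and each private edge lies on exactly one of them. Every edge between two windows is private. If an edge of $B$ passes level $t$, then all the edges of its spindle in window $t$ are private as well. Finally, for $c\in\mathbb{Z}_3$, cluster $c$ consists of the vertices in the windows $t\equiv c\pmod 3$.

\begin{claimx} \label{cl:draw}
If $B$ has a tame drawing with $k$ crossings, then $\lcr(G)\leq k$ and $\ccr(G)\leq k$.
\end{claimx}
\begin{proof}
Rescale the $y$-axis monotonically so that level $t$ goes to height $tH$ and the crossings between levels $t$ and $t+1$ go below height $tH+1$. Every crossing now lies on the parts of two edges that correspond to the first edges of their spindles. Draw the rest of each spindle without crossings in a thin neighborhood of its edge. This is a level drawing of $G$ with $k$ crossings.

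Scale this drawing so that level $tH$ has height $t$ and all abscissas are in $[0,1/2]$. Map $(x,y)$ to the point with polar radius $1+x+y/3$ and angle $2\pi y/3$. The map is injective on the drawing: if two points at different heights get the same angle, then their heights differ by at least $3$, so they get different radii. Choose $\eta$ with $(d+1)/H<\eta<1/2$. As the disk of cluster $c$, take the annular sector with angles $2\pi y/3$, for $|y-c|\leq\eta$, and with radii between $1/2$ and $T+3$. The angle is monotone along each edge, so this is a clustered drawing with $k$ crossings.
\end{proof}

Now consider a strip drawing or a clustered drawing of $G$ with fewer than $2^d$ crossings. Choose a route in each spindle uniformly at random. For a crossing that involves a private edge, both of its edges are chosen with probability at most $2^{-d}$. Hence, for some choice, the routes form a subdivision $B'$ of $B$ in which {\em no private edge is crossed}. We identify each edge $e\in E_t$ of $B$ with the private edge of its route that goes from window $t$ to window $t+1$.

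Let $g$, $e$, $f$, and $t$ be as in Definition~\ref{de:sweep}. In $B'$, one path traverses window $t$ along the route of $g$, and another one traverses it by entering along $e$ and leaving along $f$. The first path only has private edges, and the two paths share no vertex in window $t$. This gives the following.
\begin{itemize}
\item[$(**)$] The two curves that traverse window $t$ are disjoint.
\end{itemize}

\begin{claimx} \label{cl:strip}
If $\scr(G)<2^d$, then $B$ has a sweep.
\end{claimx}
\begin{proof}
For each $1\leq t<T$, take a horizontal line that separates the vertices in the windows up to $t$ from the other vertices. It meets each edge of $E_t$ once, at distinct points. Let $\prec_t$ be the left-to-right order of these points. Two disjoint $y$-monotone curves between two horizontal lines meet both lines in the same order. By $(**)$, the orders form a sweep.
\end{proof}

\begin{claimx} \label{cl:cluster}
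If $\ccr(G)<2^d$, then $B$ has a sweep.
\end{claimx}
\begin{proof}
Let $\Delta_c$ be the disk of cluster $c$, and let $A_c$ be the union of the sets $E_t$ with $t\equiv c\pmod 3$. Each $A_c$ is non-empty, because of the walls. The edges of $A_c$ are private. Hence, their parts outside the disks are arcs from $\partial\Delta_c$ to $\partial\Delta_{c+1}$, and all these arcs, over all $c$, are pairwise disjoint. We regard the elements of $A_c$ as such arcs.

First, the ends of the arcs of $A_{c-1}$ are consecutive on $\partial\Delta_c$, and so are the ends of the arcs of $A_c$. Otherwise, there are $a,a'\in A_{c-1}$ and $b,b'\in A_c$ whose ends alternate on $\partial\Delta_c$. The arcs $a$ and $a'$, together with a chord of $\Delta_{c-1}$ and a chord of $\Delta_c$, form a simple closed curve that separates the ends of $b$ and $b'$ on $\partial\Delta_c$. However, $b\cup\Delta_{c+1}\cup b'$ connects these ends and avoids the curve.

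Order $A_c$ linearly by traversing its interval of $\partial\Delta_c$ clockwise. We show that traversing its interval of $\partial\Delta_{c+1}$ counterclockwise gives the same order. Let $\alpha$ be a curve from $\partial\Delta_{c+1}$ to $\partial\Delta_c$ formed by an arc of $A_{c+1}$, a chord of $\Delta_{c+2}$, and an arc of $A_{c+2}$. Its ends lie outside the two intervals of $A_c$. For any two arcs $a,a'\in A_c$, the curves $\alpha$, $a$, and $a'$ are disjoint and join the same two disks. Hence, their clockwise order around $\Delta_c$ is their counterclockwise order around $\Delta_{c+1}$, as required.

Thus, going counterclockwise around $\partial\Delta_c$, we meet $A_{c-1}$ in increasing order and then $A_c$ in decreasing order. It follows that two disjoint curves in $\Delta_c$ from $A_{c-1}$ to $A_c$ start and end in the same order. Let $\prec_t$ be the restriction to $E_t$ of the order of $A_c$, where $c\equiv t\pmod 3$. The edges inside window $t$ do not leave $\Delta_c$. By $(**)$, the orders form a sweep.
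\end{proof}

Claims~\ref{cl:draw}--\ref{cl:cluster} prove Lemma~\ref{le:thicken}.

\subsection{Hardness in the Three Models}

Combining the two lemmata gives our first result.

\begin{theorem} \label{th:hard}
Let $\mathrm{cr}$ be $\lcr$ or $\scr$ on proper level graphs, or $\ccr$ on graphs with three clusters. Let $0<\varepsilon<1$. The following statements hold for connected $n$-vertex graphs $G$ of maximum degree $3$.
\begin{enumerate}
\item[(a)] It is NP-hard to approximate $\mathrm{cr}(G)$ within a factor of $n^{1-\varepsilon}$.
\item[(b)] Deciding whether $\mathrm{cr}(G)\leq k$ is W[1]-hard with parameter $k$. More strongly, for every computable function $g$ with $g(k)\geq k$, it is W[1]-hard to distinguish $\mathrm{cr}(G)\leq k$ from $\mathrm{cr}(G)>g(k)\cdot n^{1-\varepsilon}$.
\item[(c)] Under ETH, there is no computable $f$ for which $\mathrm{cr}(G)\leq k$ can be decided in time $f(k)\cdot n^{o(\sqrt k)}$.
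\item[(d)] Under ETH, there is a constant $C$ such that no polynomial-time algorithm approximates $\mathrm{cr}(G)$ within $n/\log^C n$. For $\lcr$ and $\scr$, this holds even if there are at most $\log^C n$ levels.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a tiling instance and an integer $d$, and let $k=4q^2$. Lemmata~\ref{le:skeleton} and~\ref{le:thicken} give a graph $G$ with $2^d\leq n\leq s\,d\,2^d$, where $s=O(q^4N^4)$. Since $\scr(G)\leq\lcr(G)$, in all three models we have $\mathrm{cr}(G)\leq k$ if the instance has a solution, and $\mathrm{cr}(G)\geq 2^d$ otherwise.

For (b), let $d$ be the least positive integer with $2^{\varepsilon d}>g(k)\,s\,d$. Then $2^d$ is polynomial in $g(k)\,s$, so the reduction is a parameterized one. Further,
\[
g(k)\cdot n^{1-\varepsilon}\leq g(k)\,s\,d\,2^{(1-\varepsilon)d}<2^d.
\]
For $g(k)=k$ the reduction takes polynomial time. This proves (a), and also (c), because $\sqrt k=2q$.

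For (d), start from a $3$-CNF formula with $\nu$ variables. Reduce it, through {\sc Clique}, to a tiling instance in which $q$ and $N$ are polynomial in $\nu$, and let $d=\lceil\sqrt\nu\,\rceil$. Then $\log_2 n\geq\sqrt\nu$. Both $k\,s\,d$ and the number of levels are polynomial in $\nu$, hence they are smaller than $\log^C n$ for a suitable constant $C$. So $k\cdot n/\log^C n<2^d$. An algorithm as in (d) would therefore decide satisfiability in time $2^{O(\sqrt\nu)}$.
\end{proof}

\section{How To Approximate the Level Crossing Number} \label{se:algorithms}

In this section, $G$ is a proper level graph with $n$ vertices and $h$ levels. Both of our algorithms round the same relaxation.

\subsection{From a Level Graph to Tournaments}

A {\em tournament} on a set chooses exactly one of $u\rightarrow v$ and $v\rightarrow u$ for any two distinct elements $u$ and $v$. We read $u\rightarrow v$ as ``$u$ is left of $v$'', but we do not require transitivity. Given a tournament on each level, two independent edges $(u,v),(u',v')\in E_t$ are {\em discordant} if $u\rightarrow u'$ and $v'\rightarrow v$, or if $u'\rightarrow u$ and $v\rightarrow v'$. This formulation is due to Randerath et al.~\cite{randerath}. The use of {\sc Min UnCut} below is similar to the one made for tanglegrams in~\cite{buchin}.

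\begin{lemma} \label{le:tournaments}
Tournaments with $O(\sqrt{\log n})\cdot\lcr(G)$ discordant pairs can be found in randomized polynomial time. Tournaments with $O(\log n)\cdot\lcr(G)$ discordant pairs can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
Use one Boolean variable for each pair of vertices on the same level. That two given edges are not discordant is a linear equation modulo $2$ in two variables. An optimal level drawing gives an assignment that violates $\lcr(G)$ equations. For systems of such equations in $\nu$ variables, the minimum number of violated equations can be approximated within $O(\sqrt{\log\nu})$ by a randomized algorithm~\cite{acmm}, and within $O(\log\nu)$ by a deterministic one~\cite{gvy}. Here $\nu\leq n^2$.
\end{proof}

\subsection{From Tournaments to a Drawing on Any Number of Levels}

We use the fact that a proper level graph is level planar if and only if it admits tournaments with no discordant pair. This was stated in~\cite{randerath}. Br\"uckner et al.~\cite{brs} derived it from the Hanani--Tutte theorem for level graphs of Fulek et al.~\cite{fpss}.

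\begin{theorem} \label{th:general}
For a proper level graph $G$ with $n$ vertices, a level drawing with $O(n\sqrt{\log n})\cdot\lcr(G)$ crossings can be found in randomized polynomial time, and one with $O(n\log n)\cdot\lcr(G)$ crossings in deterministic polynomial time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:tournaments}, and let $K$ be the number of discordant pairs. Delete one edge from each of them. The remaining graph is level planar. Draw it with straight lines and without crossings~\cite{jl}, and put the deleted edges back as segments. The sets $E_t$ with at most $2n$ edges contain at most $2nK$ crossings in total.

Consider a set $E_t$ with $m>2n$ edges. Our drawing has at most $m^2/2$ crossings in it. In an optimal drawing, number the vertices of each level from left to right, and group the edges of $E_t$ by the sum of the numbers of their ends. There are at most $n$ groups, and the edges in a group cross pairwise. By convexity, the optimal drawing has at least $(m^2/n-m)/2\geq m^2/(4n)$ crossings in $E_t$.

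Hence, our drawing has at most $2n(K+\lcr(G))$ crossings.
\end{proof}

\subsection{From Tournaments to a Drawing on Two Levels}

We now round the tournaments with a logarithmic loss. The method applies to more than two levels as long as the edges can be covered evenly by long paths.

\begin{definition}
The {\em load} $\rho(G)$ is the least integer $\rho$ for which there is a family of monotone paths from level $1$ to level $h$, with repetitions allowed, that uses each edge at least once and at most $\rho$ times. If there is no such integer, then the load is infinite.
\end{definition}

We have $\rho(G)=1$ if each vertex outside levels $1$ and $h$ has as many lower as upper neighbors. In particular, every graph on two levels has load $1$.

Fix a linear order of a set $X$, called the {\em priority order}. Given a tournament on $X$, QuickSort takes the first element $p$ of $X$ in the priority order as its {\em pivot} and outputs the sequence
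\[
Q(X)\;=\;Q(\{u: u\rightarrow p\})\;\;p\;\;Q(\{v: p\rightarrow v\}).
\]
We call these two sets the {\em sides} of $p$. The {\em distance} between two linear orders of $X$ is the number of pairs that they order differently; it satisfies the triangle inequality.

QuickSort on tournaments was analyzed by Ailon et al.~\cite{acn,am}, who compare its output with the tournament and bound its running time. We need instead to compare its outputs on two different tournaments. Fixing the random priorities to make an output stable is an idea that is also used in dynamic graph algorithms~\cite{chk}.

\begin{lemma} \label{le:round}
Suppose that $\rho=\rho(G)$ is finite and that tournaments with $K$ discordant pairs are given. A randomized polynomial-time algorithm finds a level drawing of $G$ whose expected number of crossings is $O(\rho^2\log n)\cdot K$.
\end{lemma}

\begin{claimx} \label{cl:modules}
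Suppose that $X$ is partitioned into classes, and that all the arcs between any two classes have the same direction. Then each class is consecutive in $Q(X)$. The order of the classes depends only on the partition, on the directions between the classes, and on the priority order.
\end{claimx}
\begin{proof}
If $y\rightarrow z$ for all $y\in Y$ and $z\in Z$, then $Q(Y\cup Z)=Q(Y)\,Q(Z)$. This follows by induction, because a pivot in $Y$ has all of $Z$ on its right side, and a pivot in $Z$ has all of $Y$ on its left side.

Let $M$ be the class of the pivot $p$ of $X$, and let $M^-$ and $M^+$ be the sides of $p$ within $M$. Let $Y$ be the union of the classes with arcs into $M$, and let $Z$ be the union of the remaining classes other than $M$. Then
\[
Q(X)=Q(Y\cup M^-)\;p\;Q(M^+\cup Z)=Q(Y)\,Q(M^-)\;p\;Q(M^+)\,Q(Z).
\]
The sets $Y$, $M$, and $Z$ do not depend on the arcs inside the classes. The claim follows by induction on $Y$ and $Z$.
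\end{proof}

\begin{claimx} \label{cl:stable}
Let $|X|=s$, and let the priority order be uniformly random.
\begin{enumerate}
\item[(i)] For each $v\in X$, the expected distance between $Q(X\setminus\{v\})$ and the sequence $Q(X)$ with $v$ erased is at most $8s$.
\item[(ii)] If two tournaments on $X$ differ in a single pair, then the expected distance between the two outputs is at most $270\ln s$.
\end{enumerate}
\end{claimx}
\begin{proof}
Let $s_p$ be the size of the larger side of $p$. Suppose that $r\geq1$ elements have in-degree more than $7s/8$. Each of them has out-degree less than $s/8-1$, and one of them has out-degree at least $(r-1)/2$, so $r<s/4$. The same bound holds for the elements with out-degree more than $7s/8$. Hence, $s_p\leq 7s/8$ for at least half of the elements $p$, and the average of $s_p$ is at most $15s/16$.

We prove both statements by induction on $s$. The pivot is uniform in $X$ and, given the pivot, the priority order on each side is uniform.

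(i) With probability $1/s$ the pivot is $v$, and then the distance is at most $s^2/2$. Any other pivot $p$ is also the pivot of $X\setminus\{v\}$. The two runs then differ only on the side of $p$ that contains $v$, which contributes at most $8s_p$ in expectation. The total is at most $s/2+8\cdot 15s/16=8s$.

(ii) Let $\{u,v\}$ be the pair. Suppose that the pivot is $u$. Its sides are $Y\cup\{v\}$ and $Z$ in one tournament, and $Y$ and $Z\cup\{v\}$ in the other one, where $|Y|+|Z|=s-2$. Fewer than $s$ pairs contain $v$. By (i), the other pairs contribute at most $8(|Y|+1)+8(|Z|+1)=8s$ in expectation. The case in which the pivot is $v$ is symmetric. Together, these two cases contribute at most $(2/s)\cdot 9s=18$.

Any other pivot has the same sides in both tournaments. If it separates $u$ from $v$, then the outputs are equal. Otherwise, we apply induction to the side that contains $u$ and $v$. The total is at most
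\[
18+\tfrac12\cdot270\ln s+\tfrac12\cdot270\ln(7s/8)\;\leq\;270\ln s,
\]
because $135\ln(8/7)>18$.
\end{proof}

Claims~\ref{cl:modules} and~\ref{cl:stable} give Lemma~\ref{le:round}, as follows.

A finite load is at most $|E(G)|$, since one path per edge suffices. Hence, a family $X$ of paths that attains the load can be found by computing integer flows with lower bound $1$ on every edge, and $|X|\leq|E(G)|^2$. Number the paths of $X$ arbitrarily. Choose one uniformly random priority order of $X$, to be used in all the runs of QuickSort.

For each $1\leq t<h$, we define two tournaments on $X$. In the {\em lower} tournament of $E_t$, two paths are compared by their vertices on level $t$. If these coincide, then the paths are compared by their vertices on level $t+1$, and if these also coincide, by their numbers. The {\em upper} tournament of $E_t$ is defined in the same way, with levels $t$ and $t+1$ exchanged. The two tournaments differ on a pair of paths exactly when the edges of these paths in $E_t$ are discordant. Thus, if $E_t$ has $K_t$ discordant pairs, then they differ on at most $\rho^2K_t$ pairs of paths.

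Partition $X$ into classes according to the vertices on level $t$. This partition satisfies the hypothesis of Claim~\ref{cl:modules} both for the upper tournament of $E_{t-1}$ and for the lower tournament of $E_t$, whenever they exist. The directions between the classes are the same in both. Hence, QuickSort induces the same order of the vertices of level $t$ in both. Use this order on level $t$, place the isolated vertices arbitrarily, and draw the edges as segments.

If two edges of $E_t$ cross, then any two paths through them are ordered differently in the outputs for the lower and for the upper tournament of $E_t$. So the number of crossings in $E_t$ is at most the distance between these outputs. Transform one tournament into the other one by reversing one pair at a time. By the triangle inequality and by Claim~\ref{cl:stable}(ii), the expected distance is at most $270\rho^2K_t\ln|X|$. Summing over $t$ proves Lemma~\ref{le:round}.

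Lemmata~\ref{le:tournaments} and~\ref{le:round}, together with Markov's inequality, yield our last result.

\begin{theorem} \label{th:two}
For proper level graphs with $n$ vertices and finite load $\rho$, there is a randomized polynomial-time $O(\rho^2\log^{3/2}n)$-approximation algorithm for minimizing the crossings of a level drawing. In particular, two-level crossing minimization can be approximated within $O(\log^{3/2}n)$ on all bipartite graphs.
\end{theorem}

\section{Conclusions} \label{se:conclusions}

We showed that level, strip, and clustered planarity are tractable only at their exact threshold. Unless P${}={}$NP, the corresponding crossing numbers admit no $n^{1-\varepsilon}$-approximation, and unless FPT${}={}$W[1], they admit no fixed-parameter algorithm. For level drawings the approximation bound is tight, while two levels allow a polylogarithmic factor.

The main case that we leave open is a fixed number $h\geq 3$ of levels. Theorem~\ref{th:hard}(d) needs polylogarithmically many levels, and Theorem~\ref{th:two} only covers three or more levels when the load is small. Is there a polylogarithmic approximation for every fixed $h$? Likewise, our lower bounds do not apply to a fixed number of strips or to two clusters, and we have no upper bound for strips or clusters that matches Theorem~\ref{th:hard}(a). Finally, we do not know whether the exponent $\sqrt k$ in Theorem~\ref{th:hard}(c) can be achieved.

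\begin{thebibliography}{99}

\bibitem{acmm} A.~Agarwal, M.~Charikar, K.~Makarychev, Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. In {\em STOC}, 2005.

\bibitem{acn} N.~Ailon, M.~Charikar, A.~Newman. Aggregating inconsistent information: Ranking and clustering. {\em J. ACM} 55(5), 2008.

\bibitem{am} N.~Ailon, M.~Mohri. Preference-based learning to rank. {\em Machine Learning} 80, 2010.

\bibitem{aft} H.~A. Akitaya, R.~Fulek, C.~D. T\'oth. Recognizing weak embeddings of graphs. {\em ACM Trans. Algorithms} 15(4), 2019.

\bibitem{addf} P.~Angelini, G.~Da Lozzo, G.~Di Battista, F.~Frati. Strip planarity testing of embedded planar graphs. arXiv:1309.0683, 2013. Journal version in {\em Algorithmica} 77(4), 2017.

\bibitem{relaxing} P.~Angelini, G.~Da Lozzo, G.~Di Battista, F.~Frati, M.~Patrignani, V.~Roselli. Relaxing the constraints of clustered planarity. {\em Comput. Geom.} 48(2), 2015.

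\bibitem{bfr} T.~Bl\"asius, S.~D. Fink, I.~Rutter. Synchronized planarity with applications to constrained planarity problems. {\em ACM Trans. Algorithms} 19(4), 2023.

\bibitem{brs} G.~Br\"uckner, I.~Rutter, P.~Stumpf. Level planarity: Transitivity and even crossings. In {\em Graph Drawing}, 2018.

\bibitem{buchin} K.~Buchin, M.~Buchin, J.~Byrka, M.~N\"ollenburg, Y.~Okamoto, R.~I. Silveira, A.~Wolff. Drawing (complete) binary tanglegrams. {\em Algorithmica} 62, 2012.

\bibitem{chk} K.~Censor-Hillel, E.~Haramaty, Z.~Karnin. Optimal dynamic distributed MIS. In {\em PODC}, 2016.

\bibitem{ct} J.~Chuzhoy, Z.~Tan. A subpolynomial approximation algorithm for graph crossing number in low-degree graphs. In {\em STOC}, 2022.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. {\em Parameterized Algorithms}. Springer, 2015.

\bibitem{dujmovic} V.~Dujmovi\'c et al. On the parameterized complexity of layered graph drawing. {\em Algorithmica} 52(2), 2008.

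\bibitem{ew} P.~Eades, N.~C. Wormald. Edge crossings in drawings of bipartite graphs. {\em Algorithmica} 11(4), 1994.

\bibitem{fomin} F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Saurabh, M.~Zehavi. Tight parameterized (in)tractability of layered crossing minimization: Subexponential algorithms and kernelization. In {\em SODA}, 2026.

\bibitem{fpss} R.~Fulek, M.~J. Pelsmajer, M.~Schaefer, D.~\v{S}tefankovi\v{c}. Hanani--Tutte, monotone drawings, and level-planarity. In {\em Thirty Essays on Geometric Graph Theory}. Springer, 2013.

\bibitem{ft-perturbed} R.~Fulek, C.~D. T\'oth. Crossing minimization in perturbed drawings. {\em J. Comb. Optim.} 40, 2020.

\bibitem{ft-atomic} R.~Fulek, C.~D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. {\em J. ACM} 69(2), 2022.

\bibitem{gj} M.~R. Garey, D.~S. Johnson. Crossing number is NP-complete. {\em SIAM J. Algebraic Discrete Methods} 4(3), 1983.

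\bibitem{gvy} N.~Garg, V.~V. Vazirani, M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. {\em SIAM J. Comput.} 25(2), 1996.

\bibitem{grohe} M.~Grohe. Computing crossing numbers in quadratic time. {\em J. Comput. Syst. Sci.} 68(2), 2004.

\bibitem{jl} M.~J\"unger, S.~Leipert. Level planar embedding in linear time. {\em J. Graph Algorithms Appl.} 6(1), 2002.

\bibitem{ms} D.~Marx, A.~Sidiropoulos. The limited blessing of low dimensionality: When $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. In {\em SoCG}, 2014.

\bibitem{randerath} B.~Randerath, E.~Speckenmeyer, E.~Boros, P.~Hammer, A.~Kogan, K.~Makino, B.~Simeone, O.~\v{C}epek. A satisfiability formulation of problems on level graphs. {\em Electron. Notes Discrete Math.} 9, 2001.

\bibitem{sssv} F.~Shahrokhi, O.~S\'ykora, L.~A. Sz\'ekely, I.~Vrt'o. On bipartite drawings and the linear arrangement problem. {\em SIAM J. Comput.} 30(6), 2001.

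\bibitem{stt} K.~Sugiyama, S.~Tagawa, M.~Toda. Methods for visual understanding of hierarchical system structures. {\em IEEE Trans. Syst. Man Cybern.} 11(2), 1981.

\end{thebibliography}

\end{document}
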